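\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\actdim}{actdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{The action dimension of Artin groups via cyclic polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_L$ be an Artin group whose nerve $L$ has dimension $n$. Le proved that $A_L$ acts properly on a contractible $(2n+1)$-manifold if it satisfies the $K(\pi,1)$-Conjecture and $H^n(L,\Z)=0$, with an extra hypothesis on $\pi_1(L)$ when $n=2$. We give a short proof of this theorem. Instead of gluing together manifolds for the spherical subgroups, we write the manifold down at once, as a level set in a union of reflected copies of one polytope.
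\end{abstract}

\maketitle

\section{Introduction}

Bestvina, Kapovich and Kleiner \cite{BKK} attached to a discrete group $G$ its \emph{action dimension} $\actdim(G)$, the least dimension of a contractible manifold on which $G$ acts properly. They bounded it from below by means of van Kampen's obstruction. For right-angled Artin groups, Avramidi, Davis, Okun and Schreve \cite{ADOS} gave lower and upper bounds in terms of the top homology of the nerve. Davis and Huang \cite{DH} extended the lower bound to all Artin groups, and Le \cite{Le} found an upper bound in that generality. Our purpose is to give a simpler proof of Le's theorem.

We first fix notation. Let $(m_{st})$ be a Coxeter matrix on a finite set $S$. The \emph{Artin group} has generators $a_s$, $s\in S$, and for $s\ne t$ with $m_{st}<\infty$ a relation $a_sa_ta_s\cdots=a_ta_sa_t\cdots$ with $m_{st}$ letters on each side. The \emph{Coxeter group} $W$ is its quotient by the relations $a_s^2=1$, and we regard $S$ as a subset of $W$. For $\sigma\subset S$, let $W_\sigma$ be the subgroup generated by $\sigma$. The nonempty $\sigma$ with $W_\sigma$ finite are the simplices of the \emph{nerve} $L$, and the Artin group is written $A_L$. The group $W$ acts freely on a hyperplane complement $Y$, recalled in Section~\ref{sec:coxeter}, and $\pi_1(Y/W)\cong A_L$. The \emph{$K(\pi,1)$-Conjecture} asserts that $Y/W$ is aspherical.

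\begin{theorem}[Le]\label{thm:main}
Let $n=\dim L$. Assume that the $K(\pi,1)$-Conjecture holds for $A_L$ and that $H^n(L,\Z)=0$. If $n=2$, assume also that $\pi_1(L)$ has a generating set with $\rk H_1(L,\Z)$ elements. Then $\actdim(A_L)\le 2n+1$.
\end{theorem}

For disconnected $L$, the hypothesis on $\pi_1$ is imposed on each component. The conjecture is known when $L$ is a flag complex \cite{CD}, which gives the following consequence.

\begin{corollary}[Le]\label{cor:flag}
Suppose that $L$ is flag, that $n=\dim L\neq 2$, and that $H^n(L,\Z)=0$. Then $\actdim(A_L)\le 2n+1$.
\end{corollary}

A recent preprint \cite{OAI} announces a proof of the conjecture for every finite $S$. This would make the first hypothesis of Theorem~\ref{thm:main} automatic, but we do not use it. As in \cite{Le}, the hypotheses on $L$ serve only to embed $L$ in a contractible complex of the same dimension. The substance of the theorem is the following statement, which does not involve the conjecture.

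\begin{theorem}\label{thm:model}
If $L$ is a subcomplex of a finite contractible simplicial complex $C$ of dimension $n$, then $Y/W$ is homotopy equivalent to a PL manifold of dimension $2n+1$.
\end{theorem}

Le's argument, and its later treatment by Davis, Le and Schreve \cite{DLS}, proceed by gluing. One blows up the reflection arrangement of each spherical subgroup to obtain a manifold with boundary, and finds the manifolds of the smaller subgroups in that boundary. One then multiplies by thickened dual cones and glues the pieces compatibly. The result is identified using Deligne's theorem and the theory of complexes of groups. We need none of these ingredients.

Our proof has two steps. First, we take a $(2n+2)$-dimensional polytope $P$ of polynomials, with two facets for each vertex of $C$, and reflect it by $W\times W$. An explicit open subset $X$ of the resulting complex is a $(2n+2)$-manifold, and evaluation of polynomials gives a homotopy equivalence $X\to Y$. Second, we pass to a level set $M\subset X$ of a piecewise linear function. The inclusion is a homotopy equivalence because each relevant link is either a cone or a copy of $C$.

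The tools are classical. The polytope $P$ is dual to a cyclic polytope, and the faces we use are those given by Gale's evenness condition \cite{Gale}. Reflecting a polytope is the basic construction of \cite{Vin,Davis}. Using two reflections for each Artin generator has a precedent in the right-angled case \cite{DJ,ADOS}. Covering $Y$ by pieces indexed by spherical cosets is a standard device, see \cite{vdL,CD}. The second step is a form of the Morse lemma of Bestvina and Brady \cite{BB}.

Section~\ref{sec:covers} contains three facts from elementary topology, and Section~\ref{sec:coxeter} reviews the Tits cone. Section~\ref{sec:contractible} produces the complex $C$. The manifold is constructed in Section~\ref{sec:manifold}, where the results above are proved.

\section{Open covers and star-shaped sets}\label{sec:covers}

We write \emph{weak equivalence} for weak homotopy equivalence. The first lemma is \cite[Corollary 4K.2]{Hatcher}.

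\begin{lemma}\label{lem:cover}
Let $f\colon A\to B$ be a map, and let $\{A_i\}$ and $\{B_i\}$ be open covers with $f(A_i)\subset B_i$. If every restriction $A_{i_1}\cap\dots\cap A_{i_k}\to B_{i_1}\cap\dots\cap B_{i_k}$ is a weak equivalence, then so is $f$.
\end{lemma}

Vector spaces below are real and finite-dimensional. A \emph{strict fundamental domain} is a closed set meeting each orbit exactly once.

\begin{lemma}\label{lem:open}
Let a finite group $G$ act linearly on a vector space with strict fundamental domain $\Delta$. Let $Q$ be a convex, relatively open subset of $\Delta$ containing a fixed point $o$ of $G$. Then $GQ$ is open and star-shaped about $o$.
\end{lemma}

\begin{proof}
The complement of $GQ$ is the closed set $G(\Delta-Q)$. Each $gQ$ is convex and contains $o$.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $\lambda\colon E_1\to E_2$ be a linear surjection, and let $T\subset E_2$ be invariant under positive scalars. If $B\subset E_1$ is open and star-shaped about a point of $\ker\lambda$, then $\lambda\colon B\cap\lambda^{-1}(T)\to T$ is a weak equivalence.
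\end{lemma}

\begin{proof}
Shrinking towards that point preserves both $\lambda^{-1}(T)$ and $B$, and eventually carries any compact set into $B$. Hence the inclusion of $B\cap\lambda^{-1}(T)$ in $\lambda^{-1}(T)\cong T\times\ker\lambda$ is a weak equivalence.
\end{proof}

\section{Coxeter groups and hyperplane complements}\label{sec:coxeter}

\subsection{The Tits cone}
The group $W$ acts linearly on $V=\R^S$ by
\[
(sx)_t=x_t+2\cos(\pi/m_{st})\,x_s .
\]
Put $D=[0,\infty)^S$ and $Z(x)=\{s\in S: x_s=0\}$. For a simplicial complex $K$, let $\cS(K)$ be its set of simplices together with $\emptyset$. We use the following standard facts; see \cite{Vin} or \cite[Chapter 4 and Appendix D]{Davis}.
\begin{enumerate}
\item[(F1)] For $x,x'\in D$ and $w\in W$, we have $wx=x'$ if and only if $x=x'$ and $w\in W_{Z(x)}$.
\item[(F2)] The interior $\Omega$ of $WD$ is convex, and consists of the points $wx$ with $x\in D$ and $Z(x)\in\cS(L)$. The action of $W$ on $\Omega$ is proper. If $W$ is finite, then $\Omega=V$.
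\item[(F3)] For $\sigma,\rho\subset S$, the pair $(W_\sigma,\sigma)$ is a Coxeter system, $W_\sigma\cap S=\sigma$, and $W_\sigma\cap W_\rho=W_{\sigma\cap\rho}$.
\end{enumerate}

Let $\sigma\in\cS(L)$. The same formula defines an action of $W_\sigma$ on $V_\sigma=\R^\sigma$, with strict fundamental domain $D_\sigma=[0,\infty)^\sigma$. The coordinate projection $\pi_\sigma\colon V\to V_\sigma$ is $W_\sigma$-equivariant, and $W_\sigma$ fixes its kernel pointwise. As $W_\sigma$ is finite, $\pi_\sigma$ is the first projection of an equivariant splitting $V\cong V_\sigma\times\ker\pi_\sigma$.

\subsection{The $K(\pi,1)$-Conjecture}
The hyperplane complement is
\[
Y=(\Omega\times\Omega)-\bigcup_H H\times H,
\]
where $H$ runs over the fixed hyperplanes of the reflections in $W$. The diagonal action of $W$ on $Y$ is free and proper. Thus $Y$ is exactly the set of points of $\Omega\times\Omega$ with trivial stabilizer. Van der Lek \cite{vdL} proved that $\pi_1(Y/W)\cong A_L$, and the conjecture says that $Y/W$ is a $K(A_L,1)$. For these statements see \cite[Section 1]{Paris}.

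For $\sigma\in\cS(L)$, let $Y_\sigma$ be the set of points of $V_\sigma\times V_\sigma$ with trivial stabilizer in $W_\sigma$. It is invariant under positive scalars.

\subsection{Stars}
For $\sigma\in\cS(L)$, put
\[
\Omega_\sigma=\{wx: w\in W_\sigma,\ x\in D,\ Z(x)\subset\sigma\}\subset\Omega .
\]
We call the translates $u\Omega_\sigma$, $u\in W$, \emph{stars}. By (F2) they cover $\Omega$.

\begin{lemma}\label{lem:stars}
Let $\sigma\in\cS(L)$.
\begin{enumerate}
\item $\Omega_\sigma$ is open and star-shaped about a point of $\ker\pi_\sigma$.
\item The intersection of two stars is empty or a star.
\item A point $(x,y)\in\Omega_\sigma\times\Omega$ lies in $Y$ if and only if $(\pi_\sigma x,\pi_\sigma y)\in Y_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{lem:open} with $G=W_\sigma$, $\Delta=\pi_\sigma^{-1}(D_\sigma)$ and $Q=\{x\in D:Z(x)\subset\sigma\}$. Take $o$ to be any point of $D$ with $Z(o)=\sigma$.

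(2) By (F1) and (F3), for $x\in D$ we have
\begin{equation}\label{eq:star}
wx\in u\Omega_\sigma\iff wW_{Z(x)}\subset uW_\sigma .
\end{equation}
If a coset of $W_\sigma$ and a coset of $W_\rho$ share an element $u$, their intersection is $uW_{\sigma\cap\rho}$. The corresponding stars then meet in $u\Omega_{\sigma\cap\rho}$. Disjoint cosets give disjoint stars.

(3) By (F1), the stabilizer of $x$ lies in $W_\sigma$. By the splitting above, an element of $W_\sigma$ fixes a vector if and only if it fixes its image under $\pi_\sigma$.
\end{proof}

\section{Contractible complexes}\label{sec:contractible}

The next lemma is standard and is also used in \cite{Le}. We include a proof.

\begin{lemma}\label{lem:contractible}
Under the hypotheses on $L$ in Theorem~\ref{thm:main}, $L$ is a subcomplex of a finite contractible simplicial complex of dimension $n$.
\end{lemma}

\begin{proof}
The hypothesis $H^n(L,\Z)=0$ forces $n\ge1$. If $n=1$, then $L$ is a forest and lies in a tree. Suppose that $n\ge2$, and form $K$ by attaching to $L$ the cone on its $(n-2)$-skeleton. Then $K$ is $(n-2)$-connected. No $n$-simplices were added, so $H^n(K,\Z)=0$. By universal coefficients, $H_n(K,\Z)=0$ and $H_{n-1}(K,\Z)$ is free abelian, say of rank $r$.

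If $n\ge3$, the Hurewicz theorem gives $r$ maps $S^{n-1}\to K$ representing a basis of $H_{n-1}(K,\Z)$. If $n=2$, then $\pi_1(K)$ is the free product of a free group and the fundamental groups of the components of $L$. By hypothesis it is therefore generated by $r$ loops, and these necessarily form a basis of $H_1(K,\Z)\cong\Z^r$. In either case, attaching $n$-cells along these $r$ maps gives a simply connected acyclic complex, which is contractible.

To make this complex simplicial, replace each attaching map by a simplicial approximation and use its simplicial mapping cone, as in the proof of \cite[Theorem 2C.5]{Hatcher}. This keeps $K$ as a subcomplex and adds only simplices of dimension at most $n$.
\end{proof}

\section{Construction of the manifold}\label{sec:manifold}

Throughout this section, $L\subset C$ are as in Theorem~\ref{thm:model}.

\subsection{The polytope}
Identify the vertices of $C$ with the even integers $2,4,\dots,2k$, so that $S$ is a set of even integers. Let $J=\{1,2,\dots,2k+1\}$. Since $k\ge n+1$, we have $|J|\ge 2n+3$. For a set $\tau$ of vertices, write
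\[
\hat\tau=\{s,\ s+1: s\in\tau\}\subset J .
\]
Let $E$ be the affine space of real polynomials $p$ with $\deg p\le 2n+2$ and $\sum_{j\in J}p(j)=1$. It has dimension $2n+2$. Put
\[
P=\{p\in E: p(j)\ge0\text{ for all }j\in J\},\qquad Z(p)=\{j\in J:p(j)=0\}.
\]
A polynomial in $E$ is determined by its values on $J$, so $P$ is a compact convex polytope. Its open faces are the classes of points with the same zero set $Z(p)$.

For $\tau\in\cS(C)$, the polynomial
\[
\prod_{s\in\tau}(t-s)(t-s-1)
\]
has degree at most $2n+2$, vanishes on $\hat\tau$, and is positive at every other integer. So a positive multiple $p_\tau$ of it lies in $P$, and $Z(p_\tau)=\hat\tau$. Let $F_\tau$ be the open face containing $p_\tau$.

\subsection{A manifold of dimension $2n+2$}
Each $p\in P$ determines two points of the chamber $D$, namely
\[
x(p)=\bigl(p(s)\bigr)_{s\in S},\qquad y(p)=\bigl(p(s+1)\bigr)_{s\in S}.
\]
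Let $U$ be the quotient of $W\times W\times P$ in which $(v,w,p)$ is identified with $(v',w',p)$ when $vx(p)=v'x(p)$ and $wy(p)=w'y(p)$. By (F1), $U$ is a union of copies of $P$ glued along faces. Its open cells are the sets $[v,w,F]$, where $F$ is an open face of $P$. The group $W$ acts on $U$ by $u[v,w,p]=[uv,uw,p]$, and the map
\[
f\colon U\to V\times V,\qquad f[v,w,p]=\bigl(vx(p),\,wy(p)\bigr)
\]
is continuous and equivariant. For a star $O$, define
\[
X(O)=\{[v,w,p]: Z(p)\subset\hat S,\ \ f[v,w,p]\in Y\cap(O\times O)\},
\]
and let $X$ be the union of all the $X(O)$. Each $X(O)$ is open. It is a union of open cells, because its defining conditions depend only on $Z(p)$ and on the cosets $vW_{Z(x(p))}$ and $wW_{Z(y(p))}$. The set $X$ is $W$-invariant. Since $f(X)\subset Y$, the action on $X$ is free and proper.

\begin{claim}\label{cl:X}
$X$ is a PL manifold of dimension $2n+2$, and $f\colon X\to Y$ is a weak equivalence.
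\end{claim}

\begin{proof}
Fix $\sigma\in\cS(L)$. By \eqref{eq:star}, $X(\Omega_\sigma)=U_\sigma\cap f^{-1}(Y)$, where
\[
U_\sigma=\{[v,w,p]: v,w\in W_\sigma,\ p\in Q\},\qquad Q=\{p\in P: Z(p)\subset\hat\sigma\}.
\]
A polynomial in $E$ can take arbitrary values on $\hat\sigma$: interpolate at these $2|\sigma|\le2n+2$ points, and add a multiple of $p_\sigma$ to make the sum over $J$ equal to $1$. So there is an affine map $\zeta\colon E\to\R^m$, with $m=2n+2-2|\sigma|$, for which
\[
p\longmapsto\bigl((p(s))_{s\in\sigma},\ (p(s+1))_{s\in\sigma},\ \zeta(p)\bigr)
\]
identifies $E$ with $V_\sigma\times V_\sigma\times\R^m$. In these coordinates, $Q$ is a convex, relatively open subset of $D_\sigma\times D_\sigma\times\R^m$, which is a strict fundamental domain for $W_\sigma\times W_\sigma$. Moreover, $Q$ contains the fixed point $p_\sigma=(0,0,\zeta(p_\sigma))$.

On the finite subcomplex $\{[v,w,p]:v,w\in W_\sigma,\ p\in P\}$ of $U$, define
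\[
\phi[v,w,p]=\bigl(\pi_\sigma vx(p),\ \pi_\sigma wy(p),\ \zeta(p)\bigr).
\]
This map is affine on each cell, and it is injective by (F1) applied to $W_\sigma$. Hence it restricts to a PL homeomorphism from $U_\sigma$ onto $B=(W_\sigma\times W_\sigma)Q$. By Lemma~\ref{lem:open}, $B$ is open and star-shaped about $p_\sigma$. By Lemma~\ref{lem:stars}(3),
\begin{equation}\label{eq:chart}
\phi\bigl(X(\Omega_\sigma)\bigr)=B\cap(Y_\sigma\times\R^m).
\end{equation}
These charts and their translates show that $X$ is a PL $(2n+2)$-manifold.

For a star $O$, put $Y(O)=Y\cap(O\times\Omega)$. These sets form an open cover of $Y$, and $f(X(O))\subset Y(O)$. Both $O\mapsto X(O)$ and $O\mapsto Y(O)$ commute with intersections. By Lemma~\ref{lem:cover}, Lemma~\ref{lem:stars}(2) and equivariance, it suffices to show that the first map in
\[
X(\Omega_\sigma)\xrightarrow{\ f\ }Y(\Omega_\sigma)\xrightarrow{\ \pi_\sigma\times\pi_\sigma\ }Y_\sigma
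\]
is a weak equivalence. The composite is one, by \eqref{eq:chart} and Lemma~\ref{lem:shrink}. Next, Lemma~\ref{lem:stars}(1) and the convexity of $\Omega$ show that $\Omega_\sigma\times\Omega$ is open and star-shaped about a point of $\ker(\pi_\sigma\times\pi_\sigma)$. So the second map is a weak equivalence too, by Lemma~\ref{lem:stars}(3) and Lemma~\ref{lem:shrink}. Hence so is the first.
\end{proof}

\subsection{Lowering the dimension}
Call a cell of $U$ \emph{diagonal} if it has the form $[u,u,F_\tau]$, where $u\in W$ and $\tau$ is a nonempty simplex of $C$. No diagonal cell lies in $X$. Indeed, if $\tau\not\subset S$ then $\hat\tau\not\subset\hat S$, while if $s\in\tau\cap S$ then $usu^{-1}$ fixes the cell pointwise.

For a cell $e\subset X$, let $K(e)$ be the geometric realization of the poset of diagonal cells that are faces of $e$. The next claim is the only place where the contractibility of $C$ is used.

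\begin{claim}\label{cl:link}
$K(e)$ is contractible.
\end{claim}

\begin{proof}
Write $e=[v,w,F]$, and let $I\subset\hat S$ be the zero set of the points of $F$. A diagonal face of $e$ must have the form $[v,w,F_\tau]$. This cell is a face of $e$ exactly when $I\subset\hat\tau$, and by (F1) it is diagonal exactly when $v^{-1}w\in W_{\tau\cap S}$.

By (F3), there is a smallest $\rho\subset S$ with $I\subset\hat\rho$ and $v^{-1}w\in W_\rho$. Since $e$ lies in a translate of some $U_\sigma$, we have $\rho\subset\sigma$, and so $\rho\in\cS(L)$. The two conditions on $\tau$ together say that $\rho\subset\tau$. Thus, up to reversing the order, our poset is the poset of nonempty simplices of $C$ containing $\rho$. If $\rho\ne\emptyset$, then $\rho$ is its least element and $K(e)$ is a cone. If $\rho=\emptyset$, then $K(e)$ is the barycentric subdivision of $C$.
\end{proof}

Now subdivide $U$ barycentrically. A point $z\in U$ has a barycentric coordinate $t_e(z)$ for each cell $e$. The cells with $t_e(z)>0$ form a chain, and the largest of them contains $z$. Define $W$-invariant functions
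\[
a=\sum_{d\text{ diagonal}}t_d,\qquad b=\sum_{e\subset X}t_e .
\]
As $X$ is an open union of cells, every cell with a face in $X$ lies in $X$. Therefore $X=\{b>0\}$. Put
\[
N=\{a>0,\ b>0\},\qquad M=\{a=b>0\}.
\]

\begin{claim}\label{cl:M}
$M$ is a PL manifold of dimension $2n+1$, and the inclusion $M\to X$ is a weak equivalence.
\end{claim}

\begin{proof}
Let $z\in M$. Choose a diagonal cell $d$ and a cell $e\subset X$ with $t_d(z)>0$ and $t_e(z)>0$. Near $z$, transferring a small weight $\epsilon$, of either sign, from $t_e$ to $t_d$ changes $a-b$ by $2\epsilon$. This identifies a neighborhood of $z$ in $X$, piecewise linearly, with the product of an interval and a neighborhood of $z$ in $M$. So the suspension of the link of $z$ in $M$ is a PL $(2n+1)$-sphere. The link itself is the link of a suspension point in that sphere, and hence is a PL $2n$-sphere. This proves the first assertion.

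Multiplying all diagonal coordinates by $c>0$ and renormalizing multiplies $a/b$ by $c$. This gives a homeomorphism $M\times(0,\infty)\cong N$, so $M$ is a deformation retract of $N$. It remains to show that $N\to X$ is a weak equivalence.

Cover $X$ by the open sets $\{t_e>0\}$ with $e\subset X$, and cover $N$ by their intersections with $N$. A nonempty finite intersection of these sets in $X$ is the open star $\St(\delta)$ of a simplex $\delta=(e_0<\dots<e_j)$, which is contractible. By Lemma~\ref{lem:cover} and Claim~\ref{cl:link}, it suffices to show that $\St(\delta)\cap N$ is homotopy equivalent to $K(e_0)$.

A diagonal cell has no face in $X$. So the diagonal cells that form a chain with $\delta$ are exactly the diagonal faces of $e_0$. We may therefore define
\[
g\colon\St(\delta)\cap N\to K(e_0)
\]
by keeping only the diagonal coordinates and renormalizing. In the other direction, let $h(q)$ be the midpoint of $q\in K(e_0)$ and the barycenter of $\delta$. Then $gh$ is the identity. The segment from $z$ to $hg(z)$ lies in the smallest closed simplex containing $z$, and the functions $a,t_{e_0},\dots,t_{e_j}$ stay positive along it. So $hg$ is homotopic to the identity.
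\end{proof}

\begin{example}
If $L=C$ is a point, then $P$ is a triangle and $U$ is a square made of four copies of $P$. The center of the square is the only diagonal cell. The manifold $X$ is the open square minus its center, and $M$ is a circle around the center.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
By Claims~\ref{cl:X} and~\ref{cl:M}, $f\colon M\to Y$ is a $W$-equivariant weak equivalence. The group $W$ acts freely and properly on both spaces, and piecewise linearly on $M$. Hence $M/W$ is a PL $(2n+1)$-manifold, and $M/W\to Y/W$ is a weak equivalence. It is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:flag}]
By Lemma~\ref{lem:contractible} and Theorem~\ref{thm:model}, $Y/W$ is homotopy equivalent to the $(2n+1)$-manifold $M/W$. If the $K(\pi,1)$-Conjecture holds for $A_L$, this manifold is aspherical with fundamental group $A_L$. Its universal cover is then a contractible $(2n+1)$-manifold on which $A_L$ acts properly. For flag $L$, the conjecture holds by \cite{CD}.
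\end{proof}

\begin{thebibliography}{ADOS}

\bibitem[ADOS]{ADOS} G. Avramidi, M. W. Davis, B. Okun and K. Schreve, \emph{The action dimension of right-angled Artin groups}, Bull. Lond. Math. Soc. 48 (2016), 115--126.

\bibitem[BB]{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

\bibitem[BKK]{BKK} M. Bestvina, M. Kapovich and B. Kleiner, \emph{Van Kampen's embedding obstruction for discrete groups}, Invent. Math. 150 (2002), 219--235.

\bibitem[CD]{CD} R. Charney and M. W. Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. 8 (1995), 597--627.

\bibitem[Dav]{Davis} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[DH]{DH} M. W. Davis and J. Huang, \emph{Determining the action dimension of an Artin group by using its complex of abelian subgroups}, arXiv:1608.03572.

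\bibitem[DJ]{DJ} M. W. Davis and T. Januszkiewicz, \emph{Right-angled Artin groups are commensurable with right-angled Coxeter groups}, J. Pure Appl. Algebra 153 (2000), 229--235.

\bibitem[DLS]{DLS} M. W. Davis, G. Le and K. Schreve, \emph{Action dimensions of some simple complexes of groups}, J. Topol. 12 (2019), 1266--1314.

\bibitem[Gal]{Gale} D. Gale, \emph{Neighborly and cyclic polytopes}, Proc. Sympos. Pure Math. VII, Amer. Math. Soc., 1963, 225--232.

\bibitem[Hat]{Hatcher} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Le]{Le} G. Le, \emph{The action dimension of Artin groups}, Geom. Dedicata 207 (2020), 335--354; arXiv:1608.08170.

\bibitem[Lek]{vdL} H. van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

\bibitem[OAI]{OAI} OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$ conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

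\bibitem[Par]{Paris} L. Paris, \emph{$K(\pi,1)$ conjecture for Artin groups}, Ann. Fac. Sci. Toulouse Math. (6) 23 (2014), 361--415; arXiv:1211.7339.

\bibitem[Vin]{Vin} E. B. Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. 5 (1971), 1083--1119.

\end{thebibliography}

\end{document}
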